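\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{construction}[lemma]{Construction}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bZ{{\mathbb Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\cA{{\mathcal A}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\row[1]{\langle #1\rangle}
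\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lead}{lead}

\title{Non-surjective epimorphisms and finitely generated envelopes\\ of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over every field there are non-surjective epimorphisms between Hopf algebras with bijective antipode, and even between finitely presented Hopf algebras with involutive antipode. This settles a problem of Chirvasitu. The examples come from an embedding theorem: every Hopf algebra of countable dimension embeds in a Hopf algebra that is finitely generated as an algebra and is an epimorphic extension of the free Hopf algebra on one fixed matrix coalgebra. The same holds within the classes of Hopf algebras with bijective or involutive antipode. It follows that the antipode of an affine Hopf algebra need be neither injective nor surjective. It also follows that a complex Hopf algebra need not be flat over a cosemisimple Hopf subalgebra of finite global dimension, which answers a question of Skryabin. The main tool is a basis theorem for Hopf algebras presented by systems of trilinear forms.
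\end{abstract}

\noindent{\em Key words: antipode; Diamond Lemma; embedding theorem; epimorphism; flatness; free Hopf algebra}

\medskip
\noindent MSC 2020: 16T05; 16S10; 16S15; 16T15; 18A20

\section*{Introduction}

Let $K\le H$ be an inclusion of Hopf algebras over a field $\Bbbk$. It is an epimorphism of Hopf algebras exactly when it is an epimorphism of algebras \cite[\S 2]{ch-epi}, that is, when algebra morphisms defined on $H$ are determined by their restrictions to $K$. For groups, for Lie algebras and for commutative Hopf algebras an epimorphic inclusion is an equality. Whether this holds for all Hopf algebras was asked in \cite{ad}.

The question is a weak form of Kaplansky's first problem, on the structure of $H$ as a $K$-module, because a faithfully flat epimorphism is bijective. The known negative results are as follows.
\begin{itemize}[wide]
\item The antipode $S$ need not be surjective \cite{tak,nic}, and $S(H)\le H$ is always epimorphic \cite[\S 2]{ch-epi}. The non-flat inclusions of \cite{sch} and the non-surjective epimorphisms of \cite{ch-epi} all rely on non-bijective antipodes. Whether epimorphisms are surjective when both antipodes are bijective is left open in \cite[\S 4]{ch-epi}. Another question from that list is answered in \cite{ch-dyn}.

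\item Skryabin \cite[Theorem 0.1]{sk} showed that flatness can fail even with bijective antipodes. His Hopf subalgebras are finite-dimensional, hence self-injective, so they are module direct summands of $H$. Those inclusions are therefore not epimorphic.
\end{itemize}

It turns out that not even the condition $S^2=\id$ forces epimorphisms to be onto.

\begin{theoremN}\label{thn:epi}
Over every field there is a proper epimorphic inclusion $K<H$ of Hopf algebras that are finitely presented as algebras and satisfy $S^2=\id$. One can take for $K$ the free involutory Hopf algebra on the matrix coalgebra $M_{84}^*$.
\end{theoremN}

Such an $H$ is not flat over $K$. Skryabin proves faithful flatness over every semiprime noetherian Hopf subalgebra of finite global dimension, and asks whether finite global dimension alone suffices \cite[Theorem 0.2 and the discussion after it]{sk}. Corollary \ref{cor:flat} shows that it does not.

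Theorem \ref{thn:epi} is a small instance of a general phenomenon: an epimorphic extension of a fixed free Hopf algebra can contain any prescribed Hopf algebra of countable dimension. We treat three \emph{types} of Hopf algebras at once: \emph{general} (no condition on $S$), \emph{bijective} ($S$ is bijective) and \emph{involutory} ($S^2=\id$). \emph{Affine} means finitely generated as an algebra, and $\amalg$ denotes the coproduct (free product).

\begin{theoremN}\label{thn:emb}
Fix a field and a type, and let $K$ be the free Hopf algebra of that type on $M_{84}^*$. For every Hopf algebra $A$ of that type and of at most countable dimension there is a Hopf algebra $H$ of the same type such that
\begin{enumerate}[(a)]
\item $A\amalg K$ is a proper Hopf subalgebra of $H$;
\item the inclusion $K\le H$ is an epimorphism;
\item $H$ is affine, with $2\cdot 84^2$ generators.
\end{enumerate}
In the general type the antipode of $H$ can be made surjective, or non-surjective, as desired.
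\end{theoremN}

The number $84$ has not been optimized. Parts (a) and (c) give a Hopf-algebra version of the Higman--Neumann--Neumann embedding theorem for countable groups \cite{hnn}. Two difficulties have no counterpart for groups: the simple $A$-comodules may have unbounded dimension, and finitely many algebra generators must account for all of their own images under the powers of $S$.

Sciandra \cite{sci} recently proved that noetherian Hopf algebras have bijective antipode. Theorem \ref{thn:emb} shows that finite generation has no comparable effect. Indeed, the coefficients of a finite-dimensional comodule generate a Hopf subalgebra of countable dimension, and embeddings of coalgebras do not change subcomodule lattices. Every pattern of lattices in the iterated duals of a comodule, such as those constructed in \cite{ch-dyn}, therefore occurs over an affine Hopf algebra. For the antipode itself, every kind of failure occurs.

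\begin{theoremN}\label{thn:ant}
Over every field there are affine Hopf algebras whose antipode is injective but not surjective, surjective but not injective, and neither injective nor surjective.
\end{theoremN}

The mechanism is as follows. Suppose three comodules are tied by an invariant trilinear form with few symmetries. The coefficient matrix of one of them then determines the other two up to a scalar, which produces epimorphisms. It need not determine them \emph{polynomially}, and we prove this by exhibiting a basis.

Hopf algebras preserving multilinear forms are studied in \cite{man,bdv}, and the interplay between length-decreasing and length-increasing morphisms below is modelled on \cite{rv}. The use of the Diamond Lemma for free Hopf algebras goes back to \cite{nic,sch}, and the device of reversing the order of the indices at each dualization is taken from \cite{ch-gr,ch-dyn}. The new ingredient is a small-overlap condition that lets infinitely many forms be imposed at once, with values in arbitrary comodules.

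\section{Triangle presentations and main results}

Everything is linear over a field $\Bbbk$. A square matrix $U$ over a Hopf algebra is \emph{multiplicative} if $\Delta U_{ij}=\sum_k U_{ik}\otimes U_{kj}$ and $\varepsilon U_{ij}=\delta_{ij}$. Then $S(U)=U^{-1}$, and the transpose $S(U)^t$ is again multiplicative. Fix one of the three types and a Hopf algebra $A$ of that type.

\begin{notation}\label{not:gen}
\begin{enumerate}[(1),wide]
\item Put $B:=A\otimes\Bbbk[\bZ/2]$, and let $g$ be the generator of $\bZ/2$. Choose a basis $\cA$ of $\ker\varepsilon_A$, so that $\{1,g\}\cup\cA\cup g\cA$ is a basis of $B$. We present $B$ by taking the basis elements other than $1$ as generators, with relations
\begin{equation}\label{eq:base}
xy=\text{the expansion of the product $xy$ in the basis}.
\end{equation}
The generator $g$ has \emph{weight} $3$, and the others have weight $2$.

\item A \emph{letter} $P$ comes with an index set $I_P=\{0,\dots,d_P-1\}$, where $d_P\ge2$, a \emph{weight} $w_P\in\bZ_{>0}$, and a set of \emph{levels}. The levels form $\bZ_{\ge\ell_P}$ for some integer $\ell_P$ in the general type, $\bZ$ in the bijective type, and $\bZ/2$ in the involutory type. Index sets of distinct letters are regarded as disjoint.

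For each level $r$ the letter contributes a matrix $P^r=(P^r_{ij})_{i,j\in I_P}$ of generators of weight $w_P$. These are subject to the \emph{cap} and \emph{cup} relations, respectively
\begin{equation}\label{eq:capcup}
\sum_k P^{r+1}_{ki}P^r_{kj}=\delta_{ij}
\qquad\text{and}\qquad
\sum_k P^r_{ik}P^{r+1}_{jk}=\delta_{ij}.
\end{equation}
With all $P^r$ multiplicative and $SP^r_{ij}=P^{r+1}_{ji}$, this is the usual presentation of the free Hopf algebra of the given type on $M_{d_P}^*$ (cf.\ \cite{nic,sch}).
\end{enumerate}
\end{notation}

Thus \eqref{eq:base} and \eqref{eq:capcup} present the coproduct of $B$ and one free Hopf algebra for each letter. We now add relations tying the letters together in threes.

\begin{definition}\label{def:tri}
A \emph{triangle} consists of the following data.
\begin{itemize}[wide]
\item Three letters $(P,Q,R)$, its \emph{sides}, not necessarily distinct. In the general type we require $\ell_Q\le\ell_P$ and $\ell_R\le\ell_P+1$.

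\item A \emph{label} $V$. This is a family of $v\times v$ matrices $V^r$, indexed by the levels of $P$, of one of three kinds:
\begin{itemize}
\item \emph{trivial}: $v=1$ and $V^r=(1)$; we set $w_V=0$;
\item \emph{basic}: $V^r=gU^r$ for multiplicative matrices $U^r$ over $A$ with $U^{r+1}=S(U^r)^t$; we set $w_V=3$;
\item \emph{literal}: $V^r=G^{r+r_0}$ for a letter $G$ and a fixed shift $r_0$; we set $w_V=w_G$.
\end{itemize}

\item Scalars $t^e_{abc}$, for $(a,b,c)\in I_P\times I_Q\times I_R$ and $0\le e<v$.
\end{itemize}
\end{definition}

The intended meaning is that $t$ is a comodule morphism $P\otimes Q\otimes R\to V$. For a basic label, note that $V^r_{eh}$ equals $\delta_{eh}g$ plus a combination of generators of weight $2$.

\begin{notation}\label{not:br}
Within a triangle, matrix entries always carry the subscripts
\[
P_{ai},\qquad Q_{bj},\qquad R_{ck},\qquad V_{eh},
\]
whatever their level. Let $W$ be a product of some of these four entries.
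\begin{itemize}[wide]
\item $\row{W}$ is the sum of $t^e_{abc}W$ over the row indices that occur in $W$.
\item $[W]$ is the sum of $t^h_{ijk}W$ over the column indices that occur in $W$.
\end{itemize}
For instance
\[
\row{P^0Q^0}=\sum_{a,b}t^e_{abc}P^0_{ai}Q^0_{bj},
\qquad
[V^0R^1]=\sum_{h,k}t^h_{ijk}V^0_{eh}R^1_{ck},
\]
and both depend on the free indices $c,e,i,j$.
\end{notation}

\begin{definition}\label{def:ht}
A \emph{system} $\cT$ is a set of letters together with a set of triangles on them. The algebra $H(\cT)$ is presented by \eqref{eq:base}, \eqref{eq:capcup} and the following \emph{triangle relations of level $r$}, for every triangle, every level $r$ of its side $P$, and all values of the free indices:
\begin{align}
\row{P^rQ^r}&=[V^rR^{r+1}],
&[R^{r+1}Q^{r+1}]&=\row{V^{r+1}P^r},
&\row{R^{r+2}V^{r+1}P^r}&=[Q^{r+1}]
\label{eq:even}
\intertext{if $r$ is even, and}
[Q^rP^r]&=\row{R^{r+1}V^r},
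&\row{Q^{r+1}R^{r+1}}&=[P^rV^{r+1}],
&[P^rV^{r+1}R^{r+2}]&=\row{Q^{r+1}}
\label{eq:odd}
\end{align}
if $r$ is odd. Those with left-hand side $\row{\cdots}$ are \emph{row relations}, and the others are \emph{column relations}.
\end{definition}

Each of the six families has the form $fM=Nf$ for a scalar matrix $f$ and multiplicative matrices $M$ and $N$, so it spans a coideal. The antipode carries the relations of level $r$ to those of level $r+1$. Hence $H(\cT)$ is a Hopf algebra of the given type.

For arbitrary forms $t$ this Hopf algebra can collapse. The next definition prevents that.

\begin{definition}\label{def:thin}
For a triangle write $(I_0,I_1,I_2)=(I_P,I_Q,I_R)$, with subscripts read modulo $3$. Given $s\in\bZ/3$, $z\in I_{s+2}$ and $e$, let
\[
\lead_s(z,e)\in I_s\times I_{s+1}
\]
be the lexicographically first pair $(x_s,x_{s+1})$ such that $t^e_{x_0x_1x_2}\ne0$ for $x_{s+2}=z$. These pairs are the \emph{leads}. A system is \emph{thin} if the following hold.
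\begin{enumerate}[(T1)]
\item All leads exist, and they are pairwise distinct as the triangle, $s$, $z$ and $e$ vary.
\item No lead has second entry $0$, and no lead has as first entry the last index of a letter.
\item For each triangle there are indices $o_s\in I_s$ such that, for all $s$ and $e$,
\[
\lead_s(o_{s+2},e)=(0,y)\quad\text{and}\quad\lead_{s+1}(0,e)=(y,o_{s+2})
\]
for some $y$ depending on $s$ and $e$. In the whole system, these are the only cases in which the second entry of a lead is the first entry of a lead.
\item In each triangle, $2w_V+2\max(w_P,w_Q,w_R)<3\min(w_P,w_Q,w_R)$.
\item If a triangle $\tau$ has a literal label with letter $G$, then no triangle has both $G$ and a side of $\tau$ among its sides.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:det}
Take three distinct letters with $d=3$ and weight $1$, and one triangle with trivial label. Let $t_{abc}$ be the sign of $(a,b,c)$ if that is a permutation of $(0,1,2)$, and $0$ otherwise. The leads for $z=0,1,2$ are $(1,2)$, $(0,2)$ and $(0,1)$. This system is thin, with $o_s=2$.
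\end{example}

Thin systems of any prescribed shape exist once the letters are large enough.

\begin{proposition}\label{pr:exist}
Suppose the sides and labels of a system are given, and that
\begin{itemize}
\item all $d_P$ are even, and within each triangle they differ by a factor of at most $2$;
\item for each letter $P$ we have $\sum(5v+1)\le d_P/2$, where the sum is over all occurrences of $P$ as a side, and $v$ is the size of the corresponding label.
\end{itemize}
Then one can choose all $t^e_{abc}\in\{0,1\}$ so that (T1), (T2) and (T3) hold.
\end{proposition}
\begin{proof}
For each triangle and each $s$, reserve $5v+1$ indices
\[
o_s,\qquad p_s(e),\qquad b_{s,q}(e)\qquad(0\le e<v,\ 0\le q\le3)
\]
in the second half of $I_s$, with $p_s(e)<b_{s,q}(e)$. By hypothesis this can be done without reserving any index twice in the whole system.

Fix a triangle, and let $2m$ be the least of $d_P,d_Q,d_R$. Then indices below $m$ are not reserved by any triangle, and all indices are below $4m$. For $z\in I_{s+2}\setminus\{o_{s+2}\}$ define
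\[
\mu_s(z,e):=
\begin{cases}
(p_s(e),\,o_{s+1})&\text{if }z=0,\\
(0,\,b_{s+1,0}(e))&\text{if }z=b_{s+2,0}(e),\\
(i,\,b_{s+1,q}(e))&\text{otherwise, where }z=qm+i,\ 0\le i<m.
\end{cases}
\]
Set $t^e_{x_0x_1x_2}=1$ if $(x_s,x_{s+1})=\mu_s(x_{s+2},e)$ for some $s$, and $t^e_{x_0x_1x_2}=0$ otherwise. We claim that
\begin{equation}\label{eq:leads}
\lead_s(z,e)=\mu_s(z,e)\ \text{ for }z\ne o_{s+2},
\qquad
\lead_s(o_{s+2},e)=(0,p_{s+1}(e)).
\end{equation}
To see this, we list the triples with $x_{s+2}=z$ contributed by the other two maps.
\begin{itemize}[wide]
\item Suppose $(z,x_s)=\mu_{s+2}(x_{s+1},e)$. Then $z\ne o_{s+2}$ and $x_s\ge m$. If $z\ne0$, the first entry of $\mu_s(z,e)$ is below $m$. If $z=0$, then $x_s=b_{s,q}(e)>p_s(e)$ for some $q$. In both cases $\mu_s(z,e)$ comes first.

\item Suppose $(x_{s+1},z)=\mu_{s+1}(x_s,e)$. If $z=o_{s+2}$, then $(x_s,x_{s+1})=(0,p_{s+1}(e))$. If $z=b_{s+2,0}(e)$, then $x_s\ne0$, whereas $\mu_s(z,e)$ starts with $0$. If $z=b_{s+2,q}(e)$ with $q\ge1$, then $x_s\ge m$, whereas $\mu_s(z,e)$ starts below $m$.
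\end{itemize}
This proves \eqref{eq:leads}.

The second entry of a lead is a reserved index, so it determines the triangle and $s$. The formulas then show that the lead determines $z$ and $e$. This gives (T1). First entries either lie in the first half of their index set or are of the form $p_s(e)$, which gives (T2). Finally, the only indices that occur both as a first and as a second entry are the $p_s(e)$, and each occurs exactly once in each role, as (T3) requires.
\end{proof}

We next order the words in the generators.

\begin{notation}\label{not:ord}
In a matrix $P^r$ with $r$ even, call a row \emph{dominant} over another if its index is smaller, and a column dominant over another if its index is larger. For odd $r$ reverse both conventions. The \emph{shape} of a word is obtained by erasing the subscripts of its letter generators. The weight of a word is the sum of the weights of its generators.

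Write $u\le u'$ if either $u$ has smaller weight than $u'$, or the two have the same shape and both of the following hold:
\begin{itemize}
\item the row indices of $u'$, read from left to right, equal or lexicographically dominate those of $u$;
\item the column indices of $u'$, read from right to left, equal or lexicographically dominate those of $u$.
\end{itemize}
This partial order is compatible with multiplication. It has the descending chain condition, because there are finitely many words of each shape.

The order is also preserved by the \emph{mirror} operation, which reverses words, transposes subscripts and raises levels by one. That operation interchanges caps with cups, and row relations with column relations.
\end{notation}

In a thin system each defining relation has a greatest word, its \emph{leading word}, which occurs on the left-hand side. Indeed, all right-hand sides have smaller weight, by (T4) in the case of triangle relations. Explicitly:
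\begin{itemize}[wide]
\item In \eqref{eq:base} the leading word is $xy$.
\item In a cap it is the term that uses the most dominant row of $P^{r+1}$, hence the least dominant row of $P^r$.
\item In $\row{PQ}$ and $\row{QR}$ it is the term with row indices $\lead_0(c,e)$ and $\lead_1(a,e)$ respectively.
\item In $\row{RVP}$ its two outer generators have row indices $\lead_2(b,e)$ for some $e$. For a basic label $e=h$ and the middle generator is $g$. For a literal label the middle generator is $V_{eh}$, where $e$ is the most dominant row among those minimizing the first entry of $\lead_2(b,e)$.
\item Cups and column relations are described by taking mirror images.
\end{itemize}
A word is \emph{reduced} if it contains no leading word as a subword.

\begin{theorem}\label{th:basis}
If $\cT$ is thin, then the reduced words form a basis of $H(\cT)$.
\end{theorem}
\begin{proof}
For a word $u$, let $J_{<u}$ be the span of the two-sided multiples of relations whose leading words, after multiplication, are $<u$. By the Diamond Lemma \cite[Theorem 1.2]{berg} it is enough to show that, for every overlap or inclusion ambiguity $u$, the two reductions of $u$ agree modulo $J_{<u}$.

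\medskip
\noindent\textbf{Step 1: the list of ambiguities.}
The leading words of \eqref{eq:base} overlap only with one another, and those ambiguities resolve because $B$ is associative.

The other leading words have length $2$ or $3$, and begin and end with letter generators. The two end levels are both even in a row relation, both odd in a column relation, and of opposite parity in a cap or cup. Together with (T1), this shows that distinct relations have distinct leading words, except that in the involutory type a cap and a cup can share one.

A leading word of length $3$ has a label generator in the middle. It contains no leading word of length $2$. For a basic label this is clear, and for a literal label it follows from (T4) and (T5). Two leading words of length $3$ cannot overlap in two generators: the label of each would then be a side of the other, whereas (T4) makes a label lighter than all sides of its triangle.

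It remains to list the overlaps in a single generator. A cap begins with a most dominant row and ends with a least dominant one. So it overlaps no cap and, by (T2), no row relation. In the same way, a cup overlaps no cup and no column relation. A row relation and a column relation cannot overlap, by parity. Up to mirror images we are left with
\begin{enumerate}[(I)]
\item a cap and a cup;
\item a row relation and a cup;
\item two row relations, which by (T3) come from the same triangle.
\end{enumerate}

\medskip
\noindent\textbf{Step 2: the method.}
For each ambiguity $u$ we give an element $\Theta$ of the free algebra whose greatest word is $u$. It will have two expansions as a combination of one-sided multiples of left-hand sides of relations, one for each of the two families of relations involved in $u$.

Within either expansion the summands have pairwise distinct leading words. A maximal one among those words survives in $\Theta$, so all of them are $\le u$, and exactly one equals $u$. Let $\Theta_1$ and $\Theta_2$ be the results of replacing left-hand sides by right-hand sides in the two expansions. Modulo $J_{<u}$, the element $\Theta_1-\Theta_2$ is then a non-zero multiple of the difference between the two reductions of $u$. So it suffices to show that $\Theta_1\equiv\Theta_2$ modulo $J_{<u}$.

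In cases (II) and (III) the word $u$ contains three generators belonging to sides of one triangle. By (T4), we may therefore apply relations freely inside words with at most two such generators and at most two label generators. This includes the caps and cups for the matrices $V^r$, which for a basic label are linear combinations of the relations \eqref{eq:base}.

\medskip
\noindent\textbf{Step 3: case (I).}
For a cap followed by a cup take
\[
\Theta=\sum_{k,j}P^{r+1}_{ki}P^r_{kj}P^{r+1}_{bj}.
\]
Then $\Theta_1=\Theta_2=P^{r+1}_{bi}$. For a cup followed by a cap take $\Theta=\sum_{j,k}P^r_{aj}P^{r+1}_{kj}P^r_{ki}$, which gives $\Theta_1=\Theta_2=P^r_{ai}$. For a shared leading word in the involutory type take $\Theta=\sum_{k,j}P^{r+1}_{kj}P^r_{kj}$, which gives $\Theta_1=\Theta_2=d_P$.

\medskip
\noindent\textbf{Step 4: case (II).}
Multiply the left-hand side of the row relation by the remaining generator of the cup, and sum over the column index that the cup contracts. This is $\Theta$. For instance, for the shape $P^0Q^0Q^1$ it is $\sum_j\row{P^0Q^0}Q^1_{bj}$. Its greatest word is $u$, because the row relation varies only row indices among the words of top weight, and the cup varies only column indices.

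Shifting all levels by an even number to simplify the notation, we have six possibilities. In the table $\Theta_1$ comes from the row relation and $\Theta_2$ from the cup.
\[
\begin{array}{l|l|l|l}
\text{shape of }u&\Theta_1&\Theta_2&\text{relations giving }\Theta_1\equiv\Theta_2\\ \hline
P^0Q^0Q^1&[V^0R^1Q^1]&\row{P^0}&[R^1Q^1]=\row{V^1P^0},\text{ the cup }V^0V^1\\
P^{-1}P^0Q^0&[P^{-1}V^0R^1]&\row{Q^0}&[P^{-1}V^0R^1]=\row{Q^0}\\
Q^0R^0R^1&[P^{-1}V^0R^1]&\row{Q^0}&[P^{-1}V^0R^1]=\row{Q^0}\\
Q^{-1}Q^0R^0&[Q^{-1}P^{-1}V^0]&\row{R^0}&[Q^{-1}P^{-1}]=\row{R^0V^{-1}},\text{ the cup }V^{-1}V^0\\
R^2V^1P^0P^1&[Q^1P^1]&\row{R^2V^1}&[Q^1P^1]=\row{R^2V^1}\\
R^1R^2V^1P^0&[R^1Q^1]&\row{V^1P^0}&[R^1Q^1]=\row{V^1P^0}
\end{array}
\]
Each triangle relation in the last column has either the level of the relation being reduced, or a level of $P$ that occurs in $u$. It is therefore among the defining relations in the general type too, where levels are bounded below.

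\medskip
\noindent\textbf{Step 5: case (III).}
Take for $\Theta$ one of
\[
\row{P^0Q^0R^0},\qquad\row{Q^2R^2V^1P^0},\qquad\row{R^2V^1P^0Q^0},
\]
according to the shape of $u$. By (T3), the first generator of $u$ has row index $0$, and the second relation is the one with lead $\lead_{s+1}(0,e)$. For the first two shapes this says precisely that $u$ is the greatest word of $\Theta$.

For the third shape we must also check the label generator. If the label is basic, that generator is $g$ and $e=h$, as needed. If it is literal, then $\lead_2(o_1,e')$ starts with $0$ for every $e'$, so $e$ is the most dominant row of $V^1$, again as needed.

The two substitutions are as follows, and in each line caps turn both into the last entry.
\[
\begin{array}{l|l|l|l}
\Theta&\Theta_1&\Theta_2&\text{common value}\\ \hline
\row{P^0Q^0R^0}&\sum_c[V^0R^1]R^0_{ck}&\sum_aP^0_{ai}[P^{-1}V^0]&[V^0]\\[2pt]
\row{Q^2R^2V^1P^0}&\sum_{a,e}[P^1V^2]V^1_{eh}P^0_{ai}&\sum_bQ^2_{bj}[Q^1]&t^h_{ijk}\\[2pt]
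\row{R^2V^1P^0Q^0}&\sum_b[Q^1]Q^0_{bj}&\sum_{c,e}R^2_{ck}V^1_{eh}[V^0R^1]&t^h_{ijk}
\end{array}
\]

The mirror images of the computations in Steps 4 and 5, to which the remark on levels applies unchanged, resolve the ambiguities involving column relations.
\end{proof}

The basis theorem keeps the letters apart. The next two lemmas show how much they nevertheless determine one another.

\begin{lemma}\label{le:gen}
Consider a triangle in a thin system, and a level $r$ of $P$. Let $L\le H(\cT)$ be the span of the products of an entry of $P^r$ and an entry of $Q^r$, in either order.
\begin{enumerate}[(1)]
\item If the label is trivial, then the entries of $R^{r+1}$ lie in $L$.
\item If $r$ is even, then the entries of $V^r$ lie in the algebra generated by $L$ and the entries of $R^{r+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The slices $(t^h_{ijk})_{i,j}$, for varying $(h,k)$, have distinct leads and so are linearly independent. The first relation of \eqref{eq:even} can therefore be solved for each product $V^r_{eh}R^{r+1}_{ck}$, and the first relation of \eqref{eq:odd} for each product $R^{r+1}_{ck}V^r_{eh}$. This proves (1). For (2), use the cup relation to write
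\[
V^r_{eh}=\sum_k\left(V^r_{eh}R^{r+1}_{ck}\right)R^{r+2}_{ck}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:rigid}
Consider a triangle with trivial label in a thin system, and assume that $0$ is a level of $P$. Let $\alpha,\beta:H(\cT)\to C$ be algebra morphisms that agree on the entries of $R^2$. Then there is a unit $\lambda\in C$ with
\[
\beta(P^0)=\alpha(P^0)\lambda
\qquad\text{and}\qquad
\beta(Q^1)=\alpha(Q^1)\lambda.
\]
If moreover $P=Q$, then $\alpha$ and $\beta$ agree on all products of two entries of $P^0$, and on all products of two entries of $P^1$.
\end{lemma}
\begin{proof}
Let $t_c$ be the matrix with $(b,a)$ entry $t_{abc}$. The third relation of \eqref{eq:even} says that
\[
Q^1\,t_k\,(P^0)^{-1}=\sum_ct_cR^2_{ck}.
\]
Put $\varphi=\alpha(P^0)^{-1}\beta(P^0)$ and $\psi=\alpha(Q^1)^{-1}\beta(Q^1)$. Since $\alpha$ and $\beta$ agree on the right-hand side,
\begin{equation}\label{eq:end}
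t_c\,\varphi=\psi\,t_c\qquad\text{for all }c.
\end{equation}
We show that \eqref{eq:end} forces $\varphi$ and $\psi$ to be the same multiple of the identity. The equations are linear with coefficients in $\Bbbk$, so after expanding in a basis of $C$ we may assume that $\varphi$ and $\psi$ have entries in $\Bbbk$.

Consider the tensor
\[
t'_{abc}:=\sum_{a'}t_{a'bc}\,\varphi_{a'a}=\sum_{b'}\psi_{bb'}\,t_{ab'c}.
\]
Suppose it is non-zero, and let $(b,c,a)$ be lexicographically first with $t'_{abc}\ne0$. By (T1), the first non-zero position of a combination of slices of $t$ is the lead of one of them. The first expression for $t'$ thus shows that $(b,c)$ is a value of $\lead_1$, and the second that $(c,a)$ is a value of $\lead_2$. By (T3) there is only one such triple.

The tensors $t'$ arising from solutions of \eqref{eq:end} therefore form a space of dimension at most one. That space contains $t$, so $t'=\lambda t$. Linear independence of the slices gives $\varphi=\lambda\cdot\id$ and $\psi=\lambda\cdot\id$. Back in $C$, the element $\lambda$ is a unit because $\varphi$ is invertible.

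Now let $P=Q$. The matrices $P^0$ and $(P^1)^t$ are mutually inverse, so inverting the two equalities just proved gives
\[
\beta(P^s)=\alpha(P^s)\lambda=\lambda^{-1}\alpha(P^s),\qquad s=0,1.
\]
For entries $x,y$ of $P^s$ we get $\beta(xy)=\alpha(x)\lambda\lambda^{-1}\alpha(y)=\alpha(xy)$.
\end{proof}

\begin{remark}
The phenomenon behind Theorem \ref{thn:epi} is already visible in Example \ref{ex:det}, taken in the involutory type. By Lemma \ref{le:rigid}, two algebra morphisms that agree on the Hopf subalgebra generated by the letter $R$ also agree on $P^0_{11}P^1_{11}$. That word is reduced, so by Theorem \ref{th:basis} it does not belong to the subalgebra.
\end{remark}

\begin{construction}\label{con:main}
Assume that $A$ has at most countable dimension. Choose a finite or countable family of multiplicative matrices $U$ over $A$, including $(1)$, whose entries span $A$. We define a system $\cT_A$.
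\begin{itemize}[wide]
\item The letters are $X,T_0,T_1,\dots$, with
\[
(d_X,w_X,\ell_X)=(84,\,3,\,1),
\qquad
(d_{T_n},w_{T_n},\ell_{T_n})=(84\cdot2^n,\ n+3,\ n).
\]
The numbers $\ell$ matter only in the general type.

\item There are triangles with trivial label
\[
(T_0,T_0,X)\qquad\text{and}\qquad(T_n,T_n,T_{n+1})\quad\text{for all }n\ge0.
\]

\item Let $W_1,W_2,\dots$ be a list consisting of the matrix $T_0^2$, the matrices $gU$ and, in the bijective type only, the matrix $T_0^{-1}$. (Superscripts on letters denote levels.) Let $v_j$ be the size of $W_j$. Choose distinct even integers $n_j\ge6$ with
\[
18+2(5v_j+1)\le42\cdot2^{n_j}.
\]
For $n=n_j$ add a second triangle with sides $(T_n,T_n,T_{n+1})$. Its label is the literal or basic one determined by $V^n=W_j$.

\item Optionally, add one more triangle $(T_0,T_0,T_0)$ with trivial label.
\end{itemize}
Condition (T4) holds: the only inequalities that need checking are $2(n+4)<3(n+3)$ for $n\ge0$, and $6+2(n+4)<3(n+3)$ for $n\ge6$. Condition (T5) holds because $T_0$ shares a triangle only with $T_0$, $T_1$ and $X$.

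The letter $T_0$ occurs at most seven times as a side, always with trivial label, and $7\cdot6=84/2$. The letter $X$ occurs once. Each other $T_n$ occurs three times with trivial label, and at most twice in a single further triangle. Proposition \ref{pr:exist} therefore supplies forms $t$ that make $\cT_A$ thin.
\end{construction}

The theorems of the Introduction follow from this construction.

\begin{proof}[Proof of Theorem \ref{thn:emb}]
Let $H:=H(\cT_A)$, and let $K$ be the free Hopf algebra on the letter $X$.

\smallskip
(a) The Hopf algebra $B\amalg K$ belongs to the thin system with the single letter $X$ and no triangles. Its reduced words remain reduced in $H$, since the leading word of every triangle relation involves some $T_n$. By Theorem \ref{th:basis}, $B\amalg K$ embeds in $H$, and its image contains no entry of $T_0^0$. Since $A$ is a retract of $B$, the coproduct $A\amalg K$ embeds in $B\amalg K$.

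\smallskip
(c) We say that a subalgebra contains a matrix if it contains all of its entries. Let $E\le H$ be the subalgebra generated by the products of two entries of $T_0^0$ and the products of two entries of $T_0^1$.

By Lemma \ref{le:gen}(1) and induction, $E$ contains $X^1$, as well as $T_n^n$ and $T_n^{n+1}$ for all $n\ge1$. Lemma \ref{le:gen}(2), applied at level $n_j$, then shows that $E$ contains every $W_j$. So $E$ contains $B$ and $T_0^2$, and in the bijective type also $T_0^{-1}$.

Let $E'\ge E$ be the subalgebra generated by the $2\cdot84^2$ entries of $T_0^0$ and $T_0^1$. It contains $T_0^2$, so it is stable under $S$. In the bijective type it contains $T_0^{-1}$, so it is stable under $S^{-1}$ as well. As it contains $B$, $X^1$ and all $T_n^n$, it is all of $H$.

\smallskip
(b) Let $\alpha$ and $\beta$ be algebra morphisms defined on $H$ that agree on $K$. By Lemma \ref{le:rigid}, applied to $(T_0,T_0,X)$, they agree on $E$, and in particular on $T_0^2$. Since $T_0^r$ is the inverse of the transpose of $T_0^{r+1}$, they agree on $T_0^1$, and then on $T_0^0$. By (c), $\alpha=\beta$.

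\smallskip
It remains to control the antipode in the general type. Suppose first that the optional triangle is present. Its relation $[R^1Q^1]=\row{P^0}$ can be solved for the entries of $P^0$, because the slices $(t_{abc})_{b,c}$ are linearly independent. So $T_0^0$ lies in the algebra generated by $T_0^1$. Both matrices then lie in $S(H)$, and $S(H)=H$ by (c).

Suppose instead that the optional triangle is absent. Call the entries of the matrices $P^{\ell_P}$ \emph{initial}. Every triangle now has $\ell_Q=\ell_P$ and $\ell_R=\ell_P+1$. Inspecting \eqref{eq:capcup}, \eqref{eq:even} and \eqref{eq:odd} gives the following dichotomy.
\begin{itemize}
\item[$(*)$] A relation of level $\ell_P$ has an initial generator in its leading word. A relation of higher level involves no initial generator at all.
\end{itemize}
Hence the reduced words without initial generators span a subalgebra. It contains $S(H)$, and it is proper by Theorem \ref{th:basis}.
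\end{proof}

\begin{proof}[Proof of Theorem \ref{thn:epi}]
Apply Construction \ref{con:main} in the involutory type to $A=\Bbbk$, so that there are just two matrices $W_j$. Discard the letters $T_n$ with $n>\max(n_1,n_2)+1$, along with the triangles that involve them. The remaining system is thin, and the proof of Theorem \ref{thn:emb} applies to it unchanged. There are now finitely many letters, triangles and levels, so $H$ and $K$ are finitely presented algebras.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thn:ant}]
Schauenburg \cite[\S 3]{sch} constructs a Hopf algebra $A$ with non-injective antipode as a quotient of the free Hopf algebra with bijective antipode on $M_4^*$. It has countable dimension. Theorem \ref{thn:emb} embeds it in an affine Hopf algebra with surjective antipode, and also in one with non-surjective antipode. Neither antipode is injective.

For the remaining case take $A=\Bbbk$ in the general type, and omit the optional triangle. We have seen that $S$ is not surjective. It acts on words by the mirror operation, which is injective. By $(*)$, every leading word without initial generators is the mirror image of a leading word. So $S$ sends distinct reduced words to distinct reduced words, and it is injective by Theorem \ref{th:basis}.
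\end{proof}

\begin{corollary}\label{cor:flat}
There is a finitely presented involutory Hopf algebra over $\bC$ that is neither left nor right flat over a cosemisimple Hopf subalgebra of global dimension $3$.
\end{corollary}
\begin{proof}
Take $K<H$ as in Theorem \ref{thn:epi}. Over $\bC$, the Hopf algebra $K$ is that of the free unitary quantum group $U_{84}^+$. It is cosemisimple \cite{wang} and has global dimension $3$ \cite{bic}.

When both antipodes are bijective, flatness over a Hopf subalgebra on either side implies faithful flatness (\cite[Theorem 2.1]{mw}; see also \cite[Lemma 1.2]{sk}). A faithfully flat epimorphism of algebras is bijective \cite[\S 2]{ch-epi}, whereas $K\ne H$.
\end{proof}

It is unknown whether every noetherian Hopf algebra is affine. The recent progress in \cite{htwz} starts from finite generation of the augmentation ideal $H^+$. For group algebras, enveloping algebras and commutative Hopf algebras that property is already enough. In general it does not even imply finite generation as a Hopf algebra.

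\begin{corollary}\label{cor:aug}
Over every field there is an involutory Hopf algebra $H$ that is not finitely generated as a Hopf algebra, although $H^+$ is finitely generated as a left ideal.
\end{corollary}
\begin{proof}
Work in the involutory type with $A=\Bbbk$. Take letters $Y_0,Y_1,\dots$ with $d=84$ and weight $1$, and triangles with trivial label
\[
(Y_{n+1},Y_{n+1},Y_n)\qquad\text{and}\qquad(Y_{n+1},Y_{n+1},Y_{n+1}),\qquad n\ge0.
\]
Each letter occurs at most six times as a side, so Proposition \ref{pr:exist} makes this a thin system. Let $H$ be its Hopf algebra, and let $H_n$ be the Hopf subalgebra generated by $g$ and $Y_0,\dots,Y_n$.

If the leading word of a relation involves only generators of $H_n$, then so does the whole relation. So $H_n$ is spanned by the reduced words in those generators, and $H$ is the union of the strictly increasing chain $(H_n)$.

Suppose two algebra morphisms defined on $H$ agree on $H_n$. By Lemma \ref{le:rigid}, applied to the first triangle, they agree on products of two entries of $Y_{n+1}^s$ for $s=0,1$. By Lemma \ref{le:gen}(1), applied to the second triangle, they agree on $H_{n+1}$. Hence $H_0\le H$ is an epimorphism, which means that $H\otimes_{H_0}H\cong H$. Tensoring on the right with the trivial module gives $H^+=HH_0^+$. This left ideal is finitely generated because $H_0$ is affine.
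\end{proof}

\begin{remark}
The dual question in \cite[\S 4]{ch-epi} asks whether monomorphisms between Hopf algebras with bijective antipode are injective. A classical fact about algebraic groups already gives a negative answer. Let $\pi$ be the restriction map from $\cO(SL_2)$ to the function algebra of a Borel subgroup. If two coalgebra morphisms $f,f'$ into $\cO(SL_2)$ satisfy $\pi f=\pi f'$, then the convolution $f*Sf'$ takes values in the $\pi$-coinvariants. These are the regular functions on $\mathbb P^1$, hence constants, and so $f=f'$. No such commutative example exists for epimorphisms, because commutative Hopf algebras are faithfully flat over their Hopf subalgebras.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ad} N. Andruskiewitsch and J. Devoto, Extensions of Hopf algebras, \emph{Algebra i Analiz} 7 (1995), 22--61.

\bibitem{berg} G. M. Bergman, The diamond lemma for ring theory, \emph{Adv. Math.} 29 (1978), 178--218.

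\bibitem{bic} J. Bichon, Cohomological dimensions of universal cosovereign Hopf algebras, \emph{Publ. Mat.} 62 (2018), 301--330.

\bibitem{bdv} J. Bichon and M. Dubois-Violette, The quantum group of a preregular multilinear form, \emph{Lett. Math. Phys.} 103 (2013), 455--468.

\bibitem{ch-epi} A. Chirvasitu, On epimorphisms and monomorphisms of Hopf algebras, \emph{J. Algebra} 323 (2010), 1593--1606.

\bibitem{ch-gr} A. Chirvasitu, Grothendieck rings of universal quantum groups, \emph{J. Algebra} 349 (2012), 80--97.

\bibitem{ch-dyn} A. Chirvasitu, Prescribed duality dynamics in comodule categories, arXiv preprint, August 2024.

\bibitem{hnn} G. Higman, B. H. Neumann and H. Neumann, Embedding theorems for groups, \emph{J. London Math. Soc.} 24 (1949), 247--254.

\bibitem{htwz} H. Huang, X. Tang, X. Wang and J. J. Zhang, When are noetherian Hopf algebras affine?, arXiv:2611.41147.

\bibitem{man} Yu. I. Manin, \emph{Quantum groups and noncommutative geometry}, Centre de Recherches Math\'ematiques, Montr\'eal, 1988.

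\bibitem{mw} A. Masuoka and D. Wigner, Faithful flatness of Hopf algebras, \emph{J. Algebra} 170 (1994), 156--164.

\bibitem{nic} W. D. Nichols, Quotients of Hopf algebras, \emph{Comm. Algebra} 6 (1978), 1789--1800.

\bibitem{rv} T. Raedschelders and M. Van den Bergh, The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary, \emph{Adv. Math.} 305 (2017), 601--660.

\bibitem{sch} P. Schauenburg, Faithful flatness over Hopf subalgebras: counterexamples, in \emph{Interactions between ring theory and representations of algebras}, Lecture Notes in Pure and Appl. Math. 210, Dekker, 2000, 331--344.

\bibitem{sci} A. Sciandra, A noetherian Hopf algebra has bijective antipode, arXiv:2610.15473.

\bibitem{sk} S. Skryabin, Failure of flatness over finite-dimensional Hopf subalgebras, arXiv:2506.16292.

\bibitem{tak} M. Takeuchi, Free Hopf algebras generated by coalgebras, \emph{J. Math. Soc. Japan} 23 (1971), 561--582.

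\bibitem{wang} S. Wang, Free products of compact quantum groups, \emph{Comm. Math. Phys.} 167 (1995), 671--692.

\end{thebibliography}
\end{document}
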